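\documentclass[reqno, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KM}{\mathrm{KM}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Gaussian test functions and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

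\begin{abstract}
Mihatsch, Sankaran and Yang showed that the pullback of the Kudla--Millson form to $\GL_n(\R)$ is a Jacquet--Rallis transfer of the Gaussian on $\mathfrak u(n+1)$. We give a short proof of their theorem by linear algebra and calculus. The pullback turns out to be a harmonic determinant times a Gaussian, and Cramer's rule allows us to compute its orbital integrals by one integration by parts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The approach of Jacquet and Rallis \cite{JR} to the unitary Gan--Gross--Prasad conjecture requires pairs of test functions, on a general linear and on a unitary side, with equal orbital integrals. Over $p$-adic fields, every test function belongs to such a pair by work of Zhang \cite{Zhang_GGP}. Over $\R$, Xue \cite{Xue} proved this for a dense space of Schwartz functions.

\subsection{Gaussian test functions}

Arithmetic applications call for one particular archimedean transfer, the Gaussian test function of \cite{RSZ}, which comes from the compact unitary group. In the group setting, its existence was obtained by spectral methods in \cite[Proposition 4.11]{BLZZ}. An explicit function for $n=1$ appears in \cite[\S12]{Zhang_AFL}. For general $n$, Mihatsch, Sankaran and Yang \cite{MSY} constructed Gaussian test functions from the Kudla--Millson form. Their theorem has since been used for transfer in rank two \cite{MSY2}, and in Qiu's comparison of Green currents with derivatives of orbital integrals \cite{Qiu}.

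The proof in \cite{MSY}, which is the only one known to us, identifies the orbital integrals with intersection numbers in an orthogonal symmetric space. In this note we compute them directly.

\subsection{Main result}

Let $n\geq 1$ and $q=n(n+1)/2$. The group $G=\GL_n(\R)$ acts on $V=M_{n+1}(\R)$ through conjugation by $\diag(g,1)$. We write this action as $g\cdot y$. It preserves the quadratic form $Q(y)=\tr(y^2)$, and so defines a homomorphism $\rho\colon G\to SO(V)$. Multiplication by $i$ identifies $(V,Q)$ with the quadratic space $\mathfrak s_{n+1}$ of \cite{MSY}.

Put $\eta=\sign\circ\det$. Fix a Haar measure $dg$ and a transfer factor $\eps$, see \S\ref{ss:orb}. For regular semi-simple $y\in V$, set
\begin{equation}\label{eq:orb}
\Orb(y,f)=\eps(y)\int_G f(g^{-1}\cdot y)\,\eta(g)\,dg.
\end{equation}

\begin{defn}\label{def:Gaussian}
A Schwartz function $\Phi$ on $V$ is a \emph{Gaussian test function} if every regular semi-simple $y\in V$ satisfies
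$$\Orb(y,\Phi)=\begin{cases} e^{-2\pi Q(y)} & \text{if $y$ matches to signature $(n,0)$,}\\ 0 & \text{otherwise.}\end{cases}$$
\end{defn}

Let $\mfp\subset M_n(\R)$ be the space of symmetric matrices, viewed as the tangent space of $G/O(n)$ at the origin. Give $O(n)$ volume $1$. The quotient measure on $G/O(n)$ then comes from a generator $\omega$ of $\wedge^q\mfp^*$, which is unique up to sign. The transfer factor singles out one of the two signs, called the proper orientation (Definition \ref{def:orientation}). The Kudla--Millson form $\varphi_\KM$ of $V$, recalled in \S\ref{ss:KM}, has degree $q$, so its pullback along $\rho$ is a Schwartz function times $\omega$.

\begin{thm}[{\cite[Theorem 1.2]{MSY}}; see Theorem \ref{thm:main}]\label{thm:intro}
Let $\omega$ be properly oriented, and define $\Phi$ by
\begin{equation}\label{eq:Phi}
2^{n(n+1)/4}\,\rho^*(\varphi_\KM)=\Phi\otimes\omega.
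\end{equation}
Then $\Phi$ is a Gaussian test function.
\end{thm}

Our proof also evaluates $\Phi$. Write the symmetric part of $y$ as $\left(\begin{smallmatrix}s_0&v\\{}^tv&d\end{smallmatrix}\right)$ with $v\in\R^n$. Then
\begin{equation}\label{eq:closed}
\Phi(y)=c\cdot\det(v,\,s_0v,\,\ldots,\,s_0^{n-1}v)\cdot e^{-2\pi\tr(y\,{}^ty)}
\end{equation}
for a constant $c\neq 0$, see Example \ref{ex:constant}. This extends to all $n$ the formulas for $n\leq2$ in \cite[Examples 4.16 and 4.17]{MSY}. The remaining results of \cite{MSY}, on polynomial type functions and on the group setting, are deduced from Theorem \ref{thm:intro} in \S5 and \S6 of that paper, and we do not repeat those deductions.

\subsection{Strategy of proof}

Let $s$ and $a$ denote the symmetric and the skew-symmetric part of an element of $V$. The map $X\mapsto[X,s]$ goes from $\mfp$ to the skew-symmetric matrices, and both spaces have dimension $q$. Let $P(s)$ be its determinant. There are three steps.

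\medskip\noindent(1) A degree count shows that $P$ is harmonic. It follows that
$$\Phi=e^{-2\pi Q}f_2,\qquad\text{where}\quad f_t=t^{q/2}P(s)\,e^{-\pi t|a|^2}.$$

\noindent(2) By Cramer's rule, $\partial f_t/\partial t$ is a sum of derivatives along $G$. Hence $\Orb(y,f_t)$ is independent of $t$.

\medskip\noindent(3) We let $t\to\infty$. The limit is $0$ if the orbit of $y$ contains no symmetric matrix. Otherwise it is a standard Gaussian integral, equal to $1$.

\medskip
The idea of rescaling until the integral localizes is due to earlier authors. It is part of the theory of Mathai--Quillen \cite{MQ} and also underlies \cite{MSY}. Step (2) is a scalar version of the transgression formulas of Kudla--Millson \cite{KM90} and Mathai--Quillen \cite[\S7]{MQ}. What we add is the harmonicity of $P$, and a direct derivation of (2) and (3) on the group $G$. As a result, we need neither the Mathai--Quillen form nor Branchereau's theorem \cite{Branchereau} comparing it with $\varphi_\KM$. The oriented cycles, the Green currents and the Stokes theorem on Nash manifolds used in \cite{MSY} are not needed either. Beyond the definitions, we quote only the Jacobian of the exponential map of $G/O(n)$.

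\section{Setting}

Let $V^+$ and $V^-$ be the spaces of symmetric and of skew-symmetric matrices in $V$. The letters $s\in V^+$ and $a\in V^-$ denote the components of a variable element of $V$. We use the Euclidean inner product $\langle y,z\rangle=2\tr(y\,{}^tz)$, for which
\begin{equation}\label{eq:norms}
|s+a|^2=|s|^2+|a|^2,\qquad 2Q(s+a)=|s|^2-|a|^2.
\end{equation}
We embed $\mfp$ in $V$ by $X\mapsto\diag(X,0)$. For $X\in\mfp$, the operator $\ad X=[X,\,\cdot\,]$ on $V$ is self-adjoint and maps $V^\pm$ to $V^\mp$.

\subsection{Orbits and matching}

For a real or complex matrix $y=\left(\begin{smallmatrix}y_0&v\\w&d\end{smallmatrix}\right)$ with $y_0$ of size $n\times n$, let $A(y)$ be the matrix with columns $v,y_0v,\ldots,y_0^{n-1}v$, and $B(y)$ the matrix with rows $w,wy_0,\ldots,wy_0^{n-1}$. We use the basic notions in their usual concrete form \cite[\S2.1 and \S2.2]{Chaudouard}. Thus $y$ is \emph{regular semi-simple} if $A(y)$ and $B(y)$ are invertible. Its \emph{invariants} are the characteristic polynomial of $y_0$, the numbers $wy_0^kv$ for $0\leq k<n$, and $d$. A regular semi-simple $y\in V$ \emph{matches to signature $(n,0)$} if it has the same invariants as a regular semi-simple hermitian matrix $x$. This says that $iy\in\mathfrak s_{n+1}$ matches $ix\in\mathfrak u(n+1)$.

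\begin{lem}[{cf.\ \cite[Lemma 2.2]{MSY}}]\label{lem:matching}
A regular semi-simple $y\in V$ matches to signature $(n,0)$ if and only if $G\cdot y$ meets $V^+$.
\end{lem}

\begin{proof}
Invariants are constant on orbits and real symmetric matrices are hermitian, so the condition is sufficient. Conversely, let $x=\left(\begin{smallmatrix}x_0&u\\u^*&d\end{smallmatrix}\right)$ be as above. Define an injective $\R$-linear map $\iota\colon\R^n\to\C^n$ by $y_0^kv\mapsto x_0^ku$ for $0\leq k<n$. Equality of the invariants gives $w=u^*\iota$ and, by Cayley--Hamilton, $\iota y_0=x_0\iota$. Pull back the real part of the standard hermitian form along $\iota$. For this inner product on $\R^n$, the map $y_0$ is self-adjoint and $w$ is dual to $v$. If the columns of $g$ form an orthonormal basis for it, then $g^{-1}\cdot y$ is symmetric.
\end{proof}

\subsection{Orbital integrals}\label{ss:orb}

By a \emph{transfer factor} we mean any locally constant $\{\pm1\}$-valued function $\eps$ on the regular semi-simple set of $V$ with $\eps(g\cdot y)=\eta(g)\eps(y)$. This rule makes \eqref{eq:orb} constant along $G\cdot y$.

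Let $\mathcal F$ be the span of the functions $p\cdot e^{-\pi t|a|^2}$, where $p$ is a polynomial on $V$ and $t>0$. It is stable under the operators
$$(\delta_Xf)(z)=\frac{d}{dr}\Big|_{r=0}f(e^{rX}\cdot z),\qquad X\in\mfp.$$

\begin{lem}\label{lem:convergence}
Let $y\in V$ be regular semi-simple and let $f\in\mathcal F$.

\smallskip\noindent(1) The function $|a|^2$ attains a minimum on $G\cdot y$, and $\Orb(y,f)$ converges absolutely.

\smallskip\noindent(2) We have $\Orb(y,\delta_Xf)=0$ for all $X\in\mfp$.
\end{lem}

\begin{proof}
(1) If $z=g^{-1}\cdot y$, then $g^{-1}=A(z)A(y)^{-1}$ and $g=B(y)^{-1}B(z)$. So $g$ and $g^{-1}$ are bounded by a polynomial in $|z|$. Since $dg$ is a multiple of $|\det g|^{-n}\prod dg_{jk}$, the set $\{g : |g^{-1}\cdot y|\leq r\}$ is compact, with volume bounded by a polynomial in $r$. Both claims follow, because $2|a|^2=|z|^2-2Q(y)$ on the orbit.

(2) In the identity $f(e^X\cdot z)-f(z)=\int_0^1(\delta_Xf)(e^{rX}\cdot z)\,dr$, put $z=g^{-1}\cdot y$ and integrate against $\eps(y)\eta(g)\,dg$. This measure is invariant under $g\mapsto ge^{-rX}$. So the left side gives $0$, and by (1) and Fubini's theorem the right side gives $\Orb(y,\delta_Xf)$.
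\end{proof}

\section{Schwartz functions}

\subsection{A harmonic determinant}

Fix orthonormal bases $(e_\alpha)$ of $V^+$ and $(e'_1,\ldots,e'_q)$ of $V^-$. Let $s_\alpha$ be the coordinates on $V^+$ and put $\partial_\alpha=\partial/\partial s_\alpha$. Choose a basis $X_1,\ldots,X_q$ of $\mfp$ with $\omega(X_1,\ldots,X_q)=1$, and define
\begin{equation}\label{eq:P}
P(s)=\det\big([X_1,s],\ldots,[X_q,s]\big),\qquad s\in V^+,
\end{equation}
with the columns written in the basis $(e'_j)$. This polynomial is homogeneous of degree $q$.

\begin{prop}\label{prop:P}
(1) We have $P(k\cdot s)=\eta(k)P(s)$ for all $k\in O(n)$.

\smallskip\noindent(2) The polynomial $P(s)$ is a non-zero constant multiple of $\det A(s)$.

\smallskip\noindent(3) The function $\eps P$ has constant sign on the regular semi-simple elements of $V^+$.

\smallskip\noindent(4) The polynomial $P$ is harmonic, meaning that $\Delta P=0$ for $\Delta=\sum_\alpha\partial_\alpha^2$.
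\end{prop}

The sign count in (1) and the connectedness argument in (3) are those of \cite[Lemmas 4.14 and 2.3]{MSY}. Part (4) imitates the classical proof that the Vandermonde determinant is harmonic.

\begin{proof}
(1) The group $O(n)$ is generated by reflections. A reflection $k$ has determinant $(-1)^{n-1}$ on $\mfp$ and $(-1)^n$ on $V^-$. Now use $[X,k\cdot s]=k\cdot[k^{-1}\cdot X,s]$.

(2) By the spectral theorem, every $O(n)$-orbit in $V^+$ contains a matrix
\begin{equation}\label{eq:arrow}
s=\begin{pmatrix}\diag(\lambda_1,\ldots,\lambda_n)&\mu\\{}^t\mu&d\end{pmatrix},\qquad\mu\in\R^n.
\end{equation}
As $\det A$ also satisfies (1), it is enough to consider such $s$. In terms of matrix units, put $E^\pm_{jk}=(E_{jk}\pm E_{kj})/2$. The $E^+_{jk}$ with $j\leq k\leq n$ form a basis of $\mfp$, and the $E^-_{jk}$ with $j<k\leq n+1$ an orthonormal basis of $V^-$. We have
$$[E^+_{jk},s]=(\lambda_k-\lambda_j)E^-_{jk}+\mu_kE^-_{j,n+1}+\mu_jE^-_{k,n+1}\qquad(j\leq k\leq n).$$
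In these bases, suitably ordered, $X\mapsto[X,s]$ is triangular with determinant
\begin{equation}\label{eq:Vandermonde}
2^n\prod_j\mu_j\prod_{j<k}(\lambda_k-\lambda_j)=2^n\det A(s).
\end{equation}

(3) The function $\eps P$ is $O(n)$-invariant. By \eqref{eq:Vandermonde}, every regular semi-simple $O(n)$-orbit in $V^+$ meets the convex set of matrices \eqref{eq:arrow} with $\lambda_1<\cdots<\lambda_n$ and all $\mu_j>0$. On this set, $\eps P$ is continuous and has no zero.

(4) The polynomial $\Delta P$ again satisfies (1), so it vanishes at each $s$ that is fixed by a reflection. If $\mu_j=0$ or $\lambda_j=\lambda_k$ in \eqref{eq:arrow}, then the upper left block has an eigenvector orthogonal to $\mu$, and the reflection along this vector fixes $s$. Hence the restriction of $\Delta P$ to the matrices \eqref{eq:arrow} is divisible by all $q$ linear factors of \eqref{eq:Vandermonde}. Its degree is less than $q$, so it is zero. By equivariance, $\Delta P=0$.
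\end{proof}

Replacing $\omega$ by $-\omega$ replaces $P$ by $-P$. So exactly one of the two has the following property, which we assume from now on.

\begin{defn}\label{def:orientation}
The generator $\omega$ is \emph{properly oriented} if $\sign P(s)=\eps(s)$ for all regular semi-simple $s\in V^+$.
\end{defn}

\begin{rmk}
This is the condition of \cite[\S3.3]{MSY} written in coordinates. The normal space to the Kudla--Millson cycle of $s$ is $\Hom(V^-,\R s)\cong(V^-)^*$, and $X\in\mfp$ projects to the functional $\langle\,\cdot\,,[X,s]\rangle$. So $\sign P(s)$ is the intersection number that is required there to equal $\eps(s)$. The other orientation would merely replace $\Phi$ by $-\Phi$.
\end{rmk}

\subsection{The Kudla--Millson form}\label{ss:KM}

For a polynomial $H$ on $V^+$, let $H(\partial)$ be the operator obtained by substituting $\partial_\alpha$ for $s_\alpha$. Harmonicity enters through a classical identity, usually attributed to Hobson or Hecke.

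\begin{lem}\label{lem:Hecke}
Let $u=e^{-\pi t|s|^2}$, and let $H$ be a harmonic polynomial on $V^+$, homogeneous of degree $m$. Then $H(\partial)u=(-2\pi t)^mHu$.
\end{lem}

\begin{proof}
The case $m=0$ is trivial. For $m>0$, each $H_\alpha=\partial_\alpha H$ is harmonic of degree $m-1$. Euler's identity and induction give
$$mH(\partial)u=\sum_\alpha\partial_\alpha H_\alpha(\partial)u=(-2\pi t)^{m-1}\sum_\alpha\partial_\alpha(H_\alpha u)=(-2\pi t)^{m-1}(\Delta H-2\pi t\,mH)\,u,$$
and $\Delta H=0$.
\end{proof}

The symmetric space of $SO(V)$ has tangent space $\Hom(V^-,V^+)$ at the origin, with coordinates $\omega_{\alpha j}(T)=\langle Te'_j,e_\alpha\rangle$. The differential of $\rho$ sends $X\in\mfp$ to $\ad X|_{V^-}$. Consider the commuting operators $D_\alpha=s_\alpha-\frac1{2\pi}\partial_\alpha$. The Kudla--Millson form \cite{KM86, KM90}, normalized as in \cite[\S4.2]{MSY}, is by definition
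$$\varphi_\KM=2^{-q}\sum_{\alpha_1,\ldots,\alpha_q}D_{\alpha_1}\cdots D_{\alpha_q}\,e^{-\pi(|s|^2+|a|^2)}\otimes\omega_{\alpha_11}\wedge\cdots\wedge\omega_{\alpha_qq}.$$
For $t>0$, put
\begin{equation}\label{eq:ft}
f_t(s+a)=t^{q/2}P(s)\,e^{-\pi t|a|^2}\ \in\ \mathcal F.
\end{equation}

\begin{prop}\label{prop:formula}
The function defined by \eqref{eq:Phi} is
$$\Phi=2^{q/2}P(s)\,e^{-\pi(|s|^2+|a|^2)}=e^{-2\pi Q}f_2.$$
In particular, \eqref{eq:closed} holds.
\end{prop}

\begin{proof}
By self-adjointness, $\omega_{\alpha j}(\ad X_k)=\langle e'_j,[X_k,e_\alpha]\rangle$. This is the coefficient of $s_\alpha$ in the $(j,k)$-entry of the matrix in \eqref{eq:P}. Therefore
$$\rho^*(\varphi_\KM)(X_1,\ldots,X_q)=2^{-q}P(D)\,e^{-\pi(|s|^2+|a|^2)}.$$
We have $D_\alpha=e^{\pi|s|^2}\circ(-\frac1{2\pi}\partial_\alpha)\circ e^{-\pi|s|^2}$, so Lemma \ref{lem:Hecke} with $t=2$ gives
$$P(D)\,e^{-\pi|s|^2}=(-2\pi)^{-q}\,e^{\pi|s|^2}P(\partial)\,e^{-2\pi|s|^2}=2^qP(s)\,e^{-\pi|s|^2}.$$
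This proves the first equality. The second follows from \eqref{eq:norms}, and \eqref{eq:closed} from Proposition \ref{prop:P}~(2).
\end{proof}

\section{Evaluation of the orbital integrals}

\subsection{Cramer's rule}

\begin{prop}\label{prop:divergence}
For each $t>0$, the function $\partial f_t/\partial t$ lies in $\sum_j\delta_{X_j}\mathcal F$.
\end{prop}

\begin{proof}
For $\xi\in V^+$ and $b\in V^-$, let $C_j(\xi;b)$ be the determinant defining $P(\xi)$ with its $j$-th column replaced by $b$. Write $P_\alpha=\partial_\alpha P$. The product rule and Cramer's rule read
\begin{equation}\label{eq:Cramer}
\sum_jC_j(\xi;[X_j,s])=\sum_\alpha s_\alpha P_\alpha(\xi),\qquad\quad\sum_jC_j(\xi;a)\,[X_j,\xi]=P(\xi)\,a.
\end{equation}
Let $u=e^{-\pi t|s|^2}$, and consider the functions
$$F_j(s+a)=\big(C_j(\partial;a)u\big)(s).$$
Each is a polynomial times $u$, and is linear in $a$.

Fix a point $s+a$. There, $\delta_{X_j}$ differentiates $a$ in the direction $[X_j,s]$, and $s$ in the direction $[X_j,a]$. Hence the value of $\sum_j\delta_{X_j}F_j$ at this point is $(R(\partial)u)(s)$, where $R$ is the polynomial in $\xi$ given by
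\begin{align*}
R(\xi)&=\sum_jC_j(\xi;[X_j,s])+\sum_j\langle[X_j,a],\xi\rangle\,C_j(\xi;a)\\
&=\sum_\alpha s_\alpha P_\alpha(\xi)+|a|^2P(\xi).
\end{align*}
The second equality uses $\langle[X_j,a],\xi\rangle=\langle a,[X_j,\xi]\rangle$ and \eqref{eq:Cramer}. Since $P$ and all $P_\alpha$ are harmonic, Lemma \ref{lem:Hecke} and Euler's identity yield
$$\sum_j\delta_{X_j}F_j=(-2\pi t)^{q-1}\big(q-2\pi t|a|^2\big)P(s)\,e^{-\pi t|s|^2}.$$
Multiply by $e^{2\pi tQ}$. This function is $G$-invariant, so it commutes with the $\delta_{X_j}$, and it turns $e^{-\pi t|s|^2}$ into $e^{-\pi t|a|^2}$. Thus $e^{2\pi tQ}F_j\in\mathcal F$, and $\sum_j\delta_{X_j}(e^{2\pi tQ}F_j)$ is a non-zero constant multiple of
\[
\frac{\partial f_t}{\partial t}=\frac12\,t^{q/2-1}\big(q-2\pi t|a|^2\big)P(s)\,e^{-\pi t|a|^2}.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{thm}\label{thm:main}
For all regular semi-simple $y\in V$ and all $t>0$,
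$$\Orb(y,f_t)=\begin{cases}1&\text{if $y$ matches to signature $(n,0)$,}\\0&\text{otherwise.}\end{cases}$$
Consequently, $\Phi$ is a Gaussian test function.
\end{thm}

\begin{proof}
Lemma \ref{lem:convergence}~(1) allows us to differentiate $I(t)=\Orb(y,f_t)$ under the integral sign. By Proposition \ref{prop:divergence} and Lemma \ref{lem:convergence}~(2), the derivative is zero. So it suffices to compute $\lim_{t\to\infty}I(t)$.

Suppose that $y$ does not match to signature $(n,0)$. By Lemma \ref{lem:matching}, the minimum $m$ of $|a|^2$ on $G\cdot y$ is positive. For $t\geq1$ we have $|f_t|\leq t^{q/2}e^{-\pi(t-1)m}|f_1|$ on the orbit, and hence $I(t)\to0$.

Suppose that $y$ matches to signature $(n,0)$. By Lemma \ref{lem:matching}, we may assume that $y\in V^+$. By Proposition \ref{prop:P}~(1), the integrand $\eta(g)f_t(g^{-1}\cdot y)$ is a function on $G/O(n)$. We parametrize this space by $g=e^{-X}$ with $X\in\mfp$. The quotient measure becomes $J(X)\,dX$, where $dX$ is the Lebesgue measure defined by $\omega$ and
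$$J(X)=\det\Big(\frac{\sinh\ad X}{\ad X}\Big|_{\mfp}\Big)=\prod_{j<k}\frac{\sinh(x_j-x_k)}{x_j-x_k}$$
in terms of the eigenvalues $x_j$ of $X$, see \cite[Chapter IV, Theorem 4.1]{Helgason}. The components of $e^X\cdot y$ are $s=\cosh(\ad X)y$ and $a=\sinh(\ad X)y$. Put $h=t^{-1/2}$ and substitute $hX$ for $X$ to obtain
$$I(t)=\eps(y)\int_\mfp P\big(\cosh(h\ad X)y\big)\,\exp\Big(-\pi\big|h^{-1}\sinh(h\ad X)y\big|^2\Big)\,J(hX)\,dX.$$
Since $\ad X$ is self-adjoint and $|\sinh x|\geq|x|$ for real $x$, we have
$$\big|h^{-1}\sinh(h\ad X)y\big|\geq\big|[X,y]\big|.$$
The linear map $X\mapsto[X,y]$ has determinant $P(y)\neq0$. So for $h\leq1$ the integrand is bounded by $C e^{C|X|-\kappa|X|^2}$, with constants $C,\kappa>0$ independent of $h$. Dominated convergence and Definition \ref{def:orientation} now give
$$\lim_{t\to\infty}I(t)=\eps(y)P(y)\int_\mfp e^{-\pi|[X,y]|^2}\,dX=\eps(y)\frac{P(y)}{|P(y)|}=1.$$

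Finally, $\Orb(y,\Phi)=e^{-2\pi Q(y)}I(2)$ by Proposition \ref{prop:formula}. This proves the last assertion, which is Theorem \ref{thm:intro}.
\end{proof}

\begin{ex}[The constant]\label{ex:constant}
Take $\eps=\sign\det A$, and normalize $dg$ so that the basis $E^+_{jk}$ of $\mfp$ has volume $1$. Then $P=2^n\det A$ by \eqref{eq:Vandermonde}, so the constant in \eqref{eq:closed} is $c=2^{n+n(n+1)/4}$.
\end{ex}

\begin{ex}[Case $n=1$]
With the same choices, put $\sigma=y_{12}+y_{21}$ and $\tau=y_{12}-y_{21}$. Then $P=\sigma$ and $|a|^2=\tau^2$. For $X=1$ we have $\delta_X\tau=\sigma$, and Proposition \ref{prop:divergence} reduces to
$$\delta_X\big(\tau e^{-\pi t\tau^2}\big)=(1-2\pi t\tau^2)\,\sigma\,e^{-\pi t\tau^2}.$$
\end{ex}

\end{document}
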